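\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\meas}{meas}

\newtheorem{Conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{Main}{Main Theorem}

\begin{document}
\title{Hardy's function takes each sign more than two fifths of the time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Hardy's function $Z(t)$ is expected to be positive on half of a long
interval and negative on the other half. On the Riemann Hypothesis we
prove that each sign occupies more than two fifths of $[T,2T]$. Gonek and
Ivi\'c had obtained the proportion $0.32909$ by assuming the Pair
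Correlation Conjecture as well. Under their hypotheses we obtain $0.44$.
\end{abstract}
\maketitle

\section{Introduction.}

Let $\theta(t)=\arg\Gamma(\tfrac14+\tfrac{it}2)-\tfrac t2\log\pi$.
Hardy's function
$$
Z(t)=e^{i\theta(t)}\zeta(\tfrac12+it)
$$
is real for real $t$. Selberg's central limit theorem describes the
distribution of its \textit{size}. Much less is known about its
\textit{sign}, which is the parity of the number of zeros below height
$t$, and so depends on every one of them. Put
$$
m_{\pm}:=\liminf_{T\to\infty}\frac1T\meas\{T\le t\le 2T:\ \pm Z(t)>0\}.
$$
The problem of finding the measure of these two sets is due to Ivi\'c
\cite{Ivic,IvicBook}. The computations in \cite{GonekIvic} support the
natural answer.

\begin{Conjecture}[see Gonek and Ivi\'c \cite{GonekIvic}]
We have $m_+=m_-=\tfrac12$.
\end{Conjecture}

Ivi\'c \cite{Ivic} used moments of $Z(t)$ to show that both sets have
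measure $\gg T(\log T)^{-1/2}$. With the help of a mollifier Gonek and
Ivi\'c \cite{GonekIvic} proved that $m_\pm>0$. They also showed, on the
Riemann Hypothesis and Montgomery's Pair Correlation Conjecture, that each
sign occupies a proportion at least $0.32909$ of $[0,T]$. We know of no
better bounds in the literature.

\textit{Note:} The Riemann Hypothesis is a standing assumption in this
paper. A proof of it has recently been announced by Alp\"oge (see
\cite[\S1.2]{Xu}). We use nothing from that work.

\begin{Main}
Assume the Riemann Hypothesis.
\begin{itemize}
\item We have $m_+>\tfrac25$ and $m_->\tfrac25$.
\item If the Pair Correlation Conjecture also holds, then $m_+>0.44$ and
$m_->0.44$.
\end{itemize}
\end{Main}

Thus the bound of Gonek and Ivi\'c can be exceeded without any hypothesis
on the spacing of the zeros. We do not prove Conjecture 1, which remains
open.

Let $0<\gamma_1\le\gamma_2\le\cdots$ be the ordinates of the zeros of
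$\zeta(s)$, repeated according to multiplicity. The Main Theorem limits
the extent to which long and short gaps can alternate.

\begin{corollary}
For all large $T$,
$$
\frac{2T}5<\sum_{\substack{T<\gamma_n\le 2T\\ n\ \mathrm{even}}}
(\gamma_{n+1}-\gamma_n)<\frac{3T}5 .
$$
\end{corollary}
\begin{proof}
The sign of $Z(t)$ on $(\gamma_n,\gamma_{n+1})$ is $(-1)^{n+1}$, and the
gaps are bounded. So the sum differs by $O(1)$ from the measure of the
set of $t\in[T,2T]$ with $Z(t)<0$.
\end{proof}

\section{Main ideas}

Fix a smooth function $W\ge0$, compactly supported in $(1,2)$, with
$\int W^2=1$. We write
$$
L=\log T,\qquad \partial=\frac{2\pi}L\frac d{dt},\qquad
\E f=\frac1T\int f(t)W(t/T)^2\,dt,\qquad \|f\|^2=\E|f|^2 .
$$
All limits are taken as $T\to\infty$. As usual
$\pi S(t)=\arg\zeta(\tfrac12+it)$, so that $N(t)=\theta(t)/\pi+1+S(t)$.

We compare $Z(t)$ with a model built from a finite Euler product. Put
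$u_n=(\log n)/L$ and $c(u)=\max(0,1-16u^2)$. Fix $Y$ so large that the sum
of $p^{-k}$ over the prime powers $p^k>Y$ with $k\ge2$ is less than
$10^{-4}$. Define
$$
\varphi(t)=\Im\sum_{p\le T^{1/4}}\frac{c(u_p)}{p^{1/2+it}},\qquad
\psi(t)=\Im\sum_{\substack{p^k\le Y\\k\ge2}}\frac1{kp^{k(1/2+it)}},
$$
and
$$
\omega=\theta+\varphi+\psi,\qquad X=S-\frac{\varphi+\psi}\pi,\qquad
V=\limsup\E X^2 .
$$
The model is $\cos\omega(t)$, and $V$ measures its accuracy. The
approximation of $S(t)$ by sums over primes is due to Selberg
\cite{Selberg}, and models of this kind for the zeros were studied by
Gonek \cite{Gonek}. Away from the zeros,
\begin{equation}\label{sign}
z(t):=\sgn Z(t)=e^{i\omega(t)+i\pi X(t)} .
\end{equation}
Our first step bounds the mean of $z$ in terms of $V$.

\begin{theorem}\label{bias}
If $V\le0.175$, then $\limsup|\E z|\le 2V-\tfrac16+0.0172$.
\end{theorem}

To see why $2V-\tfrac16$ appears, suppose for a moment that $\omega$ is
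linear, and that $\gamma_n$ lies $x_n$ mean spacings from the
corresponding zero of the model. Up to sign, $\E z$ is then twice the mean
of $(-1)^nx_n$. This we cannot compute. But $(-1)^n\sin\pi x_n$ is, up to a
fixed sign, the value of the model at $\gamma_n$, and its mean can be shown
to be very small. Now $|x-\pi^{-1}\sin\pi x|\le x^2$, and the mean of
$x_n^2$ is $V-\tfrac1{12}$.

In reality $\omega$ need not even be monotone, and we argue with integrals
over $t$. Let
$$
F(x)=1-\cos\pi x-2x\sin\pi x .
$$
By (\ref{sign}) we have $z\cos\pi X=\cos\omega$ and
$z\sin\pi X=-\sin\omega$. Hence
\begin{equation}\label{split}
z=zF(X)+\Re\big((1+2iX)e^{i\omega}\big).
\end{equation}
The two Propositions below treat the two terms. In both we suppose that
$V$ is finite.

\begin{proposition}\label{local}
We have
$$
\limsup|\E\, zF(X)|\le 2V-\frac16+\frac1{1152}+0.0209\sqrt V .
$$
\end{proposition}

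The only fact about the zeros that enters here is that $N(t)$ is
integer-valued and nondecreasing. The arithmetic is in the second term.

\begin{proposition}\label{odd}
We have
$$
\limsup\big|\E\,\Re\big((1+2iX)e^{i\omega}\big)\big|
\le 0.0031\sqrt{\tfrac1{48}+4V}+0.0083\sqrt{2V}.
$$
\end{proposition}

For this we replace $e^{i\varphi}$ by a sum of terms $(m/n)^{-it}$ with
$mn<T^{3/4}$. Exponentials of prime sums are usually truncated by means of
high moments, as in \cite{Harper}. These are unavailable here, since
$\varphi$ has length $T^{1/4}$. We use instead a differential equation for
the truncation error, whose forcing term is short enough for its mean
square to be computed.

Our second step is a bound for $V$. Goldston \cite{Goldston} related the
mean square of $S(t)$ to Montgomery's pair correlation function
\cite{Montgomery}. We prove the weighted form of this relation that we
need, and combine it with an extremal function from \cite{Vaaler}.

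\begin{theorem}\label{variance}
We have $V<0.17445$. On the Pair Correlation Conjecture, $V<0.1336$.
\end{theorem}

Sections 3 to 6 contain the proof of Theorem \ref{bias}, and Sections 7
and 8 that of Theorem \ref{variance}. The two are combined in Section 9.

\section{Lemmas on Dirichlet polynomials}

We allow polynomials $\sum_rb_rr^{-it}$ indexed by positive rationals. The
\textit{height} of $r=m/n$, written in lowest terms, is $mn$. Put
$$
\eta=\frac{\partial\varphi}\pi
=-2\sum_p\frac{u_pc(u_p)}{\sqrt p}\cos(t\log p).
$$
By Stirling's formula,
\begin{equation}\label{slope}
\partial\omega/\pi=1+\eta+O(1/L)\qquad(T\le t\le2T).
\end{equation}

\begin{lemma}\label{mean}
Fix $\kappa>0$. Uniformly for coefficients supported on heights at most
$T^{1-\kappa}$,
$$
\E\Big|\sum_rb_rr^{-it}\Big|^2=(1+o(1))\sum_r|b_r|^2 .
$$
The joint moments of $\eta$ and $\partial\eta$ of order at most $6$ tend
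to those of independent centered Gaussians with variances $1/48$ and
$\pi^2/768$.
\end{lemma}
\begin{proof}
Distinct $r=m/n$ and $r'=m'/n'$ in the support satisfy
$|\log(r/r')|\gg1/\min(mn',m'n)\ge T^{\kappa-1}$. Repeated integration by
parts gives $\E(r/r')^{it}\ll T^{-100}$, and the first claim follows.

A product of at most three factors $\eta$ or $\partial\eta$ is supported
on heights at most $T^{3/4}$. So the moments in question may be computed,
up to $o(1)$, as if the $p^{-it}$ were independent and uniform on the unit
circle. In that model $\eta$ and $\partial\eta$ are uncorrelated sums of
independent centered terms, each $O(1/L)$. Their moments are therefore
asymptotically Gaussian. By Mertens' theorem the variances tend to
$2\int_0^{1/4}uc(u)^2du=1/48$ and
$8\pi^2\int_0^{1/4}u^3c(u)^2du=\pi^2/768$.
\end{proof}

Next we replace $S(t)$ by a long polynomial. Define
$$
S_*(t)=\frac1\pi\Im\sum_{2\le n\le T^3}\frac{\Lambda(n)}{n^{1/2+it}\log n},
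\qquad
\widetilde f(u)=\sqrt{\frac L{2\pi T}}\int f(t)W(t/T)T^{-iut}\,dt .
$$
Plancherel's formula reads $\int|\widetilde f(u)|^2du=\|f\|^2$.

\begin{lemma}\label{explicit}
Uniformly for $|u|\le2$ we have
$\widetilde S(u)=\widetilde{S_*}(u)+O(T^{-100})$.
\end{lemma}
\begin{proof}
Let $R(s)=\log\zeta(s)-\sum_{2\le n\le T^3}\Lambda(n)n^{-s}/\log n$. On the
Riemann Hypothesis, $R(\tfrac12+v+it)$ is holomorphic in the rectangle
$0<v<2$, $T<t<2T$. It has only logarithmic singularities on the left side,
and the integral of $|R|$ over the rectangle is $O(T^3)$. Put
$$
h(v,t)=\sum_{j<200}\frac{(-iv/T)^j}{j!}W^{(j)}(t/T),
\qquad\text{so that}\qquad
\Big(\frac{d}{dv}+i\frac{d}{dt}\Big)h\ll T^{-200}.
$$
By Green's formula, the integrals of
$h(v,t)R(\tfrac12+v+it)T^{-u(v+it)}$ over the sides $v=0$ and $v=2$ differ
by $O(T^{-190})$. On $v=2$ the function $R$ is an absolutely convergent
series over $n>T^3$. Each term oscillates with frequency
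$\log n+uL\ge L$, so this side contributes $O(T^{-190})$ after integration
by parts. Apply this with $u$ and $-u$, and use
$\pi(S-S_*)=\Im R(\tfrac12+it)$.
\end{proof}

The following lemma provides the cancellation in Proposition \ref{odd}.

\begin{lemma}\label{bilinear}
Fix $0<\kappa<\tfrac14$. Let
$$
A(t)=\sum_{m\le T^4}\frac{\alpha_m}{m^{1/2+it}},\qquad
B(t)=\sum_{n\le T^4}\frac{\beta_n}{n^{1/2-it}},\qquad
|\alpha_m|,|\beta_n|\le T^{o(1)} .
$$
Suppose that $A$ has length $O(T^{1-\kappa})$, or that $B$ has length
$O(T^{1/2-\kappa})$. Then $\E\,e^{i\theta}AB\ll T^{-\kappa/2+o(1)}$.
\end{lemma}
\begin{proof}
Let $\xi=m/n$. The mean of $e^{i\theta(t)}\xi^{-it}$ is $O(T^{-100})$
unless $T/20\le\xi^2\le T$. In that range Stirling's formula and stationary
phase at $t=2\pi\xi^2$ give
$$
\E\,e^{i\theta(t)}\xi^{-it}
=T^{-1/2}e^{-i\pi\xi^2}\Psi(\xi/\sqrt T)+O(1/T),
$$
where $\Psi$ is a fixed smooth function of compact support in
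$(0,\infty)$. Under either hypothesis we are left with $O(L)$ dyadic
ranges $n\asymp N$, $m\asymp M=N\sqrt T$, in which $N\ll T^{1/2-\kappa}$.
The terms $O(1/T)$ contribute $T^{-1/4+o(1)}$ in all. We separate the
variables in $\Psi$ by Mellin inversion. It is then enough to bound
$(TMN)^{-1/2}|\mathcal B|$, where
$$
\mathcal B=\sum_{m\asymp M}\sum_{n\asymp N}
\alpha'_m\beta'_ne^{-i\pi m^2/n^2},\qquad
|\alpha'_m|,|\beta'_n|\le T^{o(1)}.
$$
Apply the Cauchy--Schwarz inequality in $m$. If $|n-n'|=h\ge1$, then
$|n^{-2}-n'^{-2}|\asymp h/N^3$. Van der Corput's second derivative test
\cite[Theorem 5.9]{Titchmarsh} therefore gives
$$
|\mathcal B|^2\ll T^{o(1)}MN\Big(M+\sum_{1\le h\ll N}
\Big(M\sqrt{h/N^3}+\sqrt{N^3/h}\Big)\Big)\ll T^{o(1)}MN(M+N^2).
$$
Since $N^2\ll M$, we get
$(TMN)^{-1/2}|\mathcal B|\ll T^{o(1)}(M/T)^{1/2}\ll T^{-\kappa/2+o(1)}$.
\end{proof}

We turn to the truncation of $e^{i\varphi}$. For $y\ge0$ let
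$$
x_p=x_p(y)=\frac{c(u_p)e^{-yu_p}}{\sqrt p},\qquad
\varphi_y(t)=\Im\sum_px_pp^{-it},
$$
so that $\varphi_0=\varphi$. The generating series of the Bessel functions
gives the absolutely convergent expansion
$$
e^{i\varphi_y(t)}=\sum_ra_r(y)r^{-it},\qquad
a_r(y)=\prod_pJ_{k_p}(x_p)\quad\text{for }r=\prod_pp^{k_p}.
$$
Let $G_y$ be the part of this sum with height at most $T^{3/4-\kappa}$.
Write $G_0=G^\flat+G^\sharp$, where $G^\flat$ consists of the terms whose
denominator is at most $T^{1/2-\kappa}$.

\begin{lemma}\label{truncate}
If $\kappa>0$ is fixed and small enough, then for large $T$,
$$
\|e^{i\varphi}-G_0\|\le0.0031,\qquad\|G^\sharp\|\le0.0083 .
$$
\end{lemma}
\begin{proof}
Put $b=\tfrac34-\kappa$ and $q_p=\tfrac14x_p^2(1+1/p)$. For $0\le x\le1$
and $k\ge0$ the alternating series for $J_k$ gives
$$
\Big(1-\frac{x^2}4\Big)\frac{(x/2)^k}{k!}\le J_k(x)\le\frac{(x/2)^k}{k!}.
$$
Also $\tfrac x2(J_{k-1}+J_{k+1})=kJ_k$ and $J_{-k}=(-1)^kJ_k$. Hence, at
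$x=x_p$ and for $k\ge1$,
\begin{equation}\label{bessel}
\tfrac12x_pJ_{k-1}\le kJ_k,\qquad
\tfrac12x_pJ_k\le q_pJ_{k-1},\qquad
kJ_k^2\le q_pJ_{k-1}^2 .
\end{equation}

\textit{Step 1: tail estimates.}
The numbers $a_r(y)^2$ define a probability measure $\bP$ on the rationals,
with expectation $\bE$, under which the exponents $k_p$ are independent.
Let
$$
\Sigma=\sum_p|k_p|u_p,\qquad \Sigma^-=\sum_p\max(0,-k_p)u_p,\qquad
Q_y(v)=\sum_{u_p>v}u_pq_p .
$$
Thus $r$ has height $T^{\Sigma}$ and denominator $T^{\Sigma^-}$. The last
inequality in (\ref{bessel}) shows that
$\bE\,|k_p|\one_{\Sigma>v}\le2q_p\bP(\Sigma>v-u_p)$. The same holds for the
negative parts, without the factor $2$. Summing over $p$,
\begin{equation}\label{size}
\bE\,\Sigma\one_{\Sigma>v}\le2\,\bE\,Q_y(v-\Sigma),\qquad
\bE\,\Sigma^-\one_{\Sigma^->v}\le\bE\,Q_y(v-\Sigma^-).
\end{equation}
By Mertens' theorem $Q_0(v)=\tfrac1{16}\int_{4v}^1(1-\xi^2)^2d\xi+o(1)$,
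uniformly for $0\le v\le\tfrac14$. The function
$$
e^{5x}\int_x^1(1-\xi^2)^2d\xi=\tfrac1{15}e^{5x}(1-x)^3(3x^2+9x+8)
$$
is log-concave on $[0,1)$. Its maximum is attained between $0.49$ and
$0.5$ and is less than $1.347$. So for large $T$, all $y\ge0$ and all real
$v$,
\begin{equation}\label{Qbound}
Q_y(v)\le\tfrac1{30}+o(1),\qquad
Q_y(v)\le e^{-2yv}Q_0(v)\le\frac{1.35}{16}e^{-(20+2y)v}.
\end{equation}

We now use Rankin's trick, with $\ell=20+2y$. We have
$x_p^2e^{\ell u_p}\le e^5/p$ and
$e^{\ell ku}-1\le ke^{\ell(k-1)u}(e^{\ell u}-1)$. The upper bound for $J_k$
then gives
$$
\bE\,e^{\ell|k_p|u_p}-1
\le\frac{x_p^2}2(e^{\ell u_p}-1)\Big(1+O\Big(\frac1p\Big)\Big)
\le\frac{c(u_p)^2}{2p}(e^{20u_p}-1+2yu_p)\Big(1+O\Big(\frac1p\Big)\Big),
$$
with an absolute implied constant. For the negative part of $k_p$ the
bound is halved. Moreover $\int_0^{1/4}c(u)^2du=\tfrac2{15}$, and
$$
\int_0^{1/4}c(u)^2(e^{20u}-1)\frac{du}u
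=\sum_{k\ge1}\frac{8\cdot5^k}{k!\,k(k+2)(k+4)}=8.758\ldots<8.76 .
$$
Consequently, for large $T$ and uniformly in $y$,
\begin{equation}\label{mgf}
\bE\,e^{(20+2y)\Sigma}\le e^{4.38+(2/15+o(1))y},
\qquad\text{and at $y=0$,}\qquad \bE\,e^{20\Sigma^-}\le e^{2.19}.
\end{equation}
By Lemma \ref{mean},
$\|G^\sharp\|^2\le\bP(\Sigma^->\tfrac12-\kappa)+o(1)$, with $y=0$. Hence
(\ref{size}), (\ref{Qbound}) and (\ref{mgf}) yield
$$
\limsup\|G^\sharp\|^2\le2\cdot\frac{1.35}{16}\,e^{2.19-10}+O(\kappa).
$$
The first term is less than $(0.00828)^2$. This proves the second claim.

\textit{Step 2: the differential equation.}
Let a dot denote $d/dy$, and put $R_y=\dot G_y-i\dot\varphi_yG_y$. The
$y$-derivative of $G_ye^{-i\varphi_y}$ is $R_ye^{-i\varphi_y}$, and
$G_ye^{-i\varphi_y}\to1$ as $y\to\infty$. Since $\varphi_y$ is real,
\begin{equation}\label{duhamel}
\|e^{i\varphi}-G_0\|\le\int_0^\infty\|R_y\|\,dy .
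\end{equation}
Write $R_y=\sum_rd_rr^{-it}$. It is supported on
$\Sigma\le b+\tfrac14=1-\kappa$, so Lemma \ref{mean} applies to it. We have
$\dot a_r=-\tfrac12\sum_pu_px_p(a_{r/p}-a_{rp})$. Thus all terms in $d_r$
cancel except those that cross the cutoff, and
$$
|d_r|\le\sum_p\frac{u_px_p}2\sum_{r'}|a_{r'}| ,
$$
where $r'\in\{rp,r/p\}$ is such that exactly one of $r,r'$ has
$\Sigma\le b$.

If $\Sigma(r)>b$, then $r'$ is obtained by lowering $|k_p|$ by one. The
first inequality in (\ref{bessel}) gives $|d_r|\le\Sigma(r)|a_r|$. As
$\Sigma<1$ on the support, $d_r^2\le\Sigma(r)a_r^2$. If $\Sigma(r)\le b$,
then $r'$ is obtained by raising $|k_p|$, and $u_p>b-\Sigma(r)$. There are
at most two such $r'$ for each $p$, and the second inequality in
(\ref{bessel}) gives $|d_r|\le2Q_y(b-\Sigma(r))|a_r|$. Using (\ref{size}),
(\ref{Qbound}) and (\ref{mgf}), we obtain
\begin{align*}
\sum_rd_r^2&\le\Big(2+\frac4{30}+o(1)\Big)\bE\,Q_y(b-\Sigma)\\
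&\le(0.18+o(1))\exp\Big(4.38-20b-\Big(2b-\frac2{15}-o(1)\Big)y\Big).
\end{align*}
So the upper limit of the right side of (\ref{duhamel}) is at most
$$
\frac{60}{41}\sqrt{0.18}\,e^{-5.31}+O(\kappa)<0.00307+O(\kappa).\qedhere
$$
\end{proof}

\section{Proof of Proposition \ref{odd}}

Fix $\kappa$ as in Lemma \ref{truncate} and put $\chi=e^{i(\theta+\psi)}$,
so that $e^{i\omega}=\chi e^{i\varphi}$.

\begin{lemma}\label{vanish}
The three means $\E\,\eta\chi G_0$, $\E\,X\chi G^\flat$ and
$\E(\chi G^\sharp)^2$ tend to zero.
\end{lemma}
\begin{proof}
The norms of $\eta$, $X$, $G^\flat$ and $G^\sharp$ are bounded. The
function $e^{i\psi}$ does not depend on $T$ and is a uniform limit of
polynomials. We may therefore replace $\chi$ by $e^{i\theta}r_0^{-it}$,
with $r_0$ a fixed rational.

Every $r$ occurring in $G^\sharp$ is less than $1$. So each term of the
third mean has a phase with derivative at least $L-O(1)$, and is
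negligible after integration by parts.

In the second mean we may replace $S$ by $S_*$. Indeed, the transform of
$e^{i\theta}r_0^{-it}G^\flat$ is $O((T|u|)^{-100})$ for $|u|\ge2$, and
$\|S-S_*\|\ll T^2$, so this follows from Plancherel's formula and Lemma
\ref{explicit}.

Next we separate numerators from denominators. For coprime $m,n$ we have
$$
a_{m/n}(0)=a_1(0)f(m)f(n)(-1)^{\Omega(n)},
$$
where $f$ is multiplicative and $f(p^k)=J_k(x_p)/J_0(x_p)$. In particular
$0\le f(m)\le m^{-1/2}$. We detect $(m,n)=1$ by M\"obius inversion. A
common divisor $d$ cancels from $m/n$ and contributes a weight $1/d$, so
this costs a factor $O(L)$. The condition $mn\le T^{3/4-\kappa}$ is
detected by a trapezoidal function of $\log mn$ whose Fourier transform has
$L^1$ norm $O(L)$. Thus $G_0$ and $G^\flat$ are superpositions, of total
mass $O(L^2)$, of products $AB$ as in Lemma \ref{bilinear}. Here $A$ has
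length at most $T^{3/4-\kappa}$. In the case of $G^\flat$, moreover, $B$
has length at most $T^{1/2-\kappa}$.

Finally, split each of $\eta$ and $S_*-(\varphi+\psi)/\pi$ into a
polynomial in the $n^{-it}$, which we absorb into $A$, and a polynomial in
the $n^{it}$, which we absorb into $B$. For $\eta$ the new $A$ has length
$O(T^{1-\kappa})$ in both cases. For $S_*-(\varphi+\psi)/\pi$ the factor
that is left unchanged satisfies the length condition of Lemma
\ref{bilinear}. That lemma now shows that the first two means tend to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{odd}]
Integration by parts gives $\E\,(\partial\omega)e^{i\omega}=o(1)$. So by
(\ref{slope}),
$$
\E(1+2iX)e^{i\omega}=\E(-\eta+2iX)\chi e^{i\varphi}+o(1).
$$
Replace $e^{i\varphi}$ by $G_0$. By Lemmas \ref{mean} and \ref{truncate}
and the Cauchy--Schwarz inequality, the error is at most
$0.0031(\tfrac1{48}+4V)^{1/2}+o(1)$. By Lemma \ref{vanish} the real part
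of what remains is $-2\E\,X\Im(\chi G^\sharp)+o(1)$, and
$$
\|\Im(\chi G^\sharp)\|^2
=\tfrac12\|G^\sharp\|^2-\tfrac12\Re\,\E(\chi G^\sharp)^2
\le\tfrac12(0.0083)^2+o(1).
$$
A second use of the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Proof of Proposition \ref{local}}

The inequality $\pm F(X)\le2X^2-\tfrac16$ is false pointwise. The next
lemma repairs it by adding a derivative, chosen so that the jumps at the
zeros have a favorable sign.

\begin{lemma}\label{potential}
There is a function $U(z,X)$ on $\{\pm1\}\times\mathbb R$, continuously
differentiable in $X$ and with $U$ and $U'=dU/dX$ bounded, such that
\begin{enumerate}[\upshape(i)]
\item $zF(X)\le2X^2-\tfrac16+U'(z,X)$,
\item $U(-z,X+1)\le U(z,X)$,
\item $U'(z,X)\le\tfrac23$ and $|U(z,X)|\le|X|/6$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $X=k+x$ with $k$ an integer and $|x|\le\tfrac12$, and let
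$\tau=(-1)^kz$. Put
$$
K(x)=\frac2\pi\cos\pi x+2x^2-\frac12,\qquad
\Delta(x)=-\tfrac12K'(x)=\sin\pi x-2x .
$$
On $[0,\tfrac12]$ we have $0\le\Delta\le\tfrac14$. The function $K$ is
even, and both $K$ and $K'$ vanish at $\pm\tfrac12$. In particular
$K\ge0$. Define
$$
U(z,X)=\int_0^x\Big(\tau F(v)-2v^2+\frac16\Big)dv
-\frac{1-\tau}2\sgn(k)K(x),
$$
where $\sgn0=0$. As $X$ increases through a half-integer, $(\tau,\tfrac12)$
is replaced by $(-\tau,-\tfrac12)$. Since $F$ is even, $F(\tfrac12)=0$ and
$\int_0^{1/2}(\tfrac16-2v^2)dv=0$, both $U$ and $U'$ are continuous there.
Passing from $(z,X)$ to $(-z,X+1)$ increases $k$ and preserves $\tau$ and
$x$. This gives (ii).

A direct computation shows that
$$
zF(X)-2X^2+\tfrac16-U'
=z-\tau-2k^2-2k(\tau\sin\pi x+2x)-(1-\tau)\sgn(k)\Delta(x).
$$
This vanishes if $k=0$. Let $k\ne0$. If $\tau=1$ it is at most
$z-1-2k^2+4|k|$. That is $\le0$, since $z=-1$ when $|k|=1$. If $\tau=-1$
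it equals $z+1-2k^2+2(k-\sgn k)\Delta(x)$. That is zero when $|k|=1$, since
then $z=1$, and it is negative when $|k|\ge2$. This proves (i).

For $0\le x\le\tfrac12$ we have $F(x)=(\tan\tfrac{\pi x}2-2x)\sin\pi x$ and
$\tfrac{\pi x}2\le\tan\tfrac{\pi x}2\le2x$. Hence $|F(x)|\le2x^2$, and the
integrand in the definition of $U$ lies between $\tfrac16-4v^2$ and
$\tfrac16$. It follows that $U'\le\tfrac16+\tfrac12$, and that the integral
is at most $|x|/6$ in absolute value. When $k\neq0$ we have
$|X|\ge1-|x|$, so it remains to check that $K(x)\le\xi/3$, where
$\xi=\tfrac12-|x|$. If $\xi\ge0.42$ this follows from $K(x)\le K(0)<0.14$.
If $\xi\le0.42$, then
$$
K(x)=\frac2\pi\sin\pi\xi-2\xi+2\xi^2
\le2\xi^2-\frac{\pi^2}3\xi^3+\frac{\pi^4}{60}\xi^5
\le2\xi^2-3\xi^3\le\frac\xi3 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Fix a choice of sign and evaluate $U$ and $U'$ at $(\pm z(t),X(t))$. By (i),
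$$
\pm\E\,zF(X)\le2\E X^2-\tfrac16+\E\,U',
$$
so we have to bound $\E\,U'$ from above.

Between zeros $z$ is constant and $\partial X=-\partial\omega/\pi$. By
(\ref{slope}) we have $\partial U=-(1+\eta)U'+O(1/L)$ there. At a zero of
multiplicity $j$ the pair $(z,X)$ changes to $((-1)^jz,X+j)$, so by (ii)
the jump of $U$ is $\le0$. We integrate $dU$ against $w(t)W(t/T)^2$, where
$$
w=\max\big(0,(1-\eta)(1+\eta^2)\big).
$$
This weight is nonnegative and Lipschitz, $\E w\ll1$, and $w\ll T^{3/8}$.
Integration by parts gives
$$
\E\,(1+\eta)wU'\le\E\,U\partial w+o(1).
$$
Also $0\le1-(1+\eta)w\le\eta^4$. Therefore, by (iii),
$$
\E\,U'\le\tfrac23\E\eta^4+\tfrac16\|X\|\,\|\partial w\|+o(1).
$$
By Lemma \ref{mean} we have $\E\eta^4\to1/768$ and
$$
\|\partial w\|^2\le\E(1-2\eta+3\eta^2)^2(\partial\eta)^2
\longrightarrow\frac{\pi^2}{768}\Big(1+\frac{10}{48}+\frac{27}{48^2}\Big)
<(0.1253)^2 .
$$
Hence $\limsup\E\,U'\le\tfrac1{1152}+0.0209\sqrt V$.
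\end{proof}

\section{Proof of Theorem \ref{bias}.}

Take means in (\ref{split}) and apply Propositions \ref{local} and
\ref{odd}. For $V\le0.175$ the four terms other than $2V-\tfrac16$ add up
to at most
$$
0.00087+0.00875+0.00264+0.00492<0.0172 .
$$
This proves Theorem \ref{bias}.

\section{Lemmas: Pairs of zeros}

Define
$$
\mu(u)=\sqrt{\frac{2\pi}{TL}}\sum_\gamma W(\gamma/T)T^{-iu\gamma}.
$$
Then $|\mu(u)|^2$ is a weighted form of Montgomery's function, and part (b)
below is the corresponding form of his theorem \cite{Montgomery}.

\begin{lemma}\label{spectrum}
Fix $\tfrac14<\lambda<1$.
\begin{enumerate}[\upshape(a)]
\item We have $\displaystyle\limsup\int_{-\lambda}^\lambda|\widetilde X(u)|^2du
\le\frac1{2\pi^2}\Big(\frac14+\log4+10^{-4}\Big)$.
\item For continuous $h$ we have
$\displaystyle\int_{-\lambda}^\lambda h(u)|\mu(u)|^2du\to
h(0)+\int_{-\lambda}^\lambda|u|h(u)\,du$.
\item The function $\widetilde X(u)-\mu(u)/(2\pi iu)$ tends to zero in
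$L^2(\{|u|>\lambda\})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta$ be the transform of the constant function $1$. Then
$\int|\beta|^2=1$ and $\beta(u)\ll_j\sqrt{TL}\,(1+TL|u|)^{-j}$ for every
$j$. The transform of $n^{\pm it}$ is $\beta(u\mp u_n)$. Write the sum
defining $\mu$ as an integral against $dN=d\theta/\pi+dS$, and integrate
the second part by parts. Since $S(t)\ll L$, we get
\begin{equation}\label{mu}
\mu(u)=\beta(u)+2\pi iu\,\widetilde S(u)+o(1)\quad\text{in }L^2(\mathbb R).
\end{equation}
On $|u|>\lambda$ the functions $\beta$, $\widetilde\varphi$ and
$\widetilde\psi$ are negligible. This proves (c).

On $|u|\le\lambda$ we replace $S$ by $S_*$, using Lemma \ref{explicit}. The
terms with $n>T^{(1+\lambda)/2}$ are negligible there. The point $0$ and
the remaining points $\pm u_n$ are spaced $\gg T^{-(1+\lambda)/2}/L$ apart.
So all cross terms are negligible when we expand the squares. Thus
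$|\widetilde X|^2du$ consists of masses $(1-c(u_p))^2/(4\pi^2p)$
concentrated at the points $\pm u_p$, together with a total mass less than
$10^{-4}/(2\pi^2)$ from the higher prime powers. Part (a) follows from
Mertens' theorem, as
$$
\int_0^1(1-c(u))^2\frac{du}u=\frac14+\log4 .
$$
In the same way (\ref{mu}) shows that $|\mu|^2du$ consists, up to $o(1)$,
of a unit mass concentrated at $0$ and masses $u_p^2/p$ at $\pm u_p$. This
gives (b).
\end{proof}

\begin{lemma}[after Vaaler \cite{Vaaler}]\label{extremal}
Let $g(u)=1/u-1-\pi(1-u)\cot\pi u$ for $0<u<1$, and $g(u)=1/u$ for
$u\ge1$. There is an even, continuous, integrable function $D\ge0$ with
$D(0)=0$ and
$$
\widehat D(u):=\int D(x)e^{-2\pi iux}dx=\frac{g'(|u|)}{2\pi^2}.
$$
Moreover $g'(0)=\pi^2/3$ and $\int_0^1ug'(u)\,du=2-\log2\pi$.
\end{lemma}
\begin{proof}
Let
$$
H(x)=\frac{\sin^2\pi x}{\pi^2}
\Big(\sum_{m\in\mathbb Z}\frac{\sgn m}{(x-m)^2}+\frac2x\Big).
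$$
By \cite[Lemma 5, Theorem 6 and Corollary 7]{Vaaler} we have $|H|\le1$,
and the odd function $\sgn x-H(x)$ has Fourier transform $g(u)/(\pi i)$ for
$u>0$. For $x>0$,
$$
1-H(x)=\frac{\sin^2\pi x}{\pi^2}
\Big(\frac1{x^2}+2\sum_{m\ge1}\frac1{(x+m)^2}-\frac2x\Big)\ll x^{-3},
$$
by the trapezoidal rule. So $D(x)=x(\sgn x-H(x))$ has the stated
properties. The value of $g'(0)$ comes from the expansion of the cotangent.
Finally $\int_0^1\log\sin\pi u\,du=-\log2$ gives $\int_0^1g=\log2\pi-1$,
and $\int_0^1ug'=1-\int_0^1g$.
\end{proof}

\section{Proof of Theorem \ref{variance}}

Fix $\tfrac14<\lambda<1$. By Fourier inversion,
\begin{equation}\label{pairs}
\frac1\lambda\int|\mu(u)|^2\widehat D(u/\lambda)\,du
=\frac{2\pi}{TL}\sum_{\gamma,\gamma'}W(\gamma/T)W(\gamma'/T)\,
D\Big(\frac{\lambda(\gamma-\gamma')L}{2\pi}\Big)\ge0 .
\end{equation}
For $|u|>\lambda$ we have $2\pi^2\widehat D(u/\lambda)=-\lambda^2/u^2$.
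Hence, by Lemma \ref{spectrum}(b) and Lemma \ref{extremal},
$$
\lambda^2\int_{|u|>\lambda}\frac{|\mu(u)|^2}{u^2}du
\le\int_{-\lambda}^\lambda|\mu(u)|^2g'(|u|/\lambda)\,du
=\frac{\pi^2}3+2\lambda^2(2-\log2\pi)+o(1).
$$
Now use $\E X^2=\int|\widetilde X|^2$ and parts (a) and (c) of Lemma
\ref{spectrum}. Letting $T\to\infty$ and then $\lambda\to1$, we get
$$
V\le\frac1{12}+\frac{2-\log2\pi+\tfrac14+\log4+10^{-4}}{2\pi^2}<0.17445 .
$$

The Pair Correlation Conjecture states that, for fixed $0<a<b$, the number
of pairs of ordinates in $(0,T]$ with $a<(\gamma-\gamma')L/2\pi\le b$ is
asymptotic to
$$
N(T)\int_a^b\Big(1-\Big(\frac{\sin\pi x}{\pi x}\Big)^2\Big)dx .
$$
Assume this. All terms of the sum in (\ref{pairs}) are nonnegative. We keep
those whose normalized difference lies in a large compact subset of
$\mathbb R\setminus\{0\}$, and use partial summation. It follows that the
lower limit of (\ref{pairs}) is at least
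$$
\int D(\lambda x)\Big(1-\Big(\frac{\sin\pi x}{\pi x}\Big)^2\Big)dx
=\frac1\lambda\Big(\widehat D(0)
+\int\min(|u|,1)\widehat D(u/\lambda)\,du\Big).
$$
Here we used $\int\widehat D=D(0)=0$. Subtracting the contribution of
$|u|\le\lambda$, which is given by Lemma \ref{spectrum}(b), we find that
$$
\limsup\int_{|u|>\lambda}\frac{|\mu(u)|^2}{u^2}du
\le\int_{|u|>\lambda}\frac{\min(|u|,1)}{u^2}du=2-2\log\lambda .
$$
Arguing as before, we obtain
$V\le(1+\tfrac14+\log4+10^{-4})/(2\pi^2)<0.1336$.

\section{Proof of the Main Theorem}

Theorems \ref{bias} and \ref{variance} give
$$
\limsup|\E z|\le2\cdot0.17445-\tfrac16+0.0172<0.1995 .
$$
On the Pair Correlation Conjecture they give $\limsup|\E z|<0.118$. These
bounds do not depend on $W$, and $W^2$ may be taken arbitrarily close in
$L^1$ to the indicator function of $[1,2]$. Since $|z|\le1$, the same
bounds hold for $T^{-1}\int_T^{2T}z(t)\,dt$. Finally,
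$$
\frac1T\meas\{T\le t\le2T:\ \pm Z(t)>0\}
=\frac12\pm\frac1{2T}\int_T^{2T}z(t)\,dt .
$$
Hence $m_\pm\ge0.4002$ on the Riemann Hypothesis, and $m_\pm\ge0.441$ if
the Pair Correlation Conjecture holds as well.

\end{document}
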